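# *k*-statistics and multivariate polykays in linear and nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a single algorithm that expands any *k*-statistic, polykay or multivariate polykay in power sums with $O(N\log^2N\log\log N)$ arithmetic operations, where $N$ is the number of terms of the expansion. For single and multivariate *k*-statistics, and for polykays of bounded dimension and Durfee size, we reach the optimal bound $O(N)$. Polykays of the latter kind can also be evaluated on a sample in polynomial time. In contrast, evaluation is NP-hard for univariate polykays whose Durfee size grows as a positive power of the order.

## 1. Introduction

Fisher (1929) introduced *k*-statistics as symmetric unbiased estimators of cumulants. Their analogues for products of cumulants, the *polykays*, go back to Dressel (1940) and Tukey (1950), and to Robson (1957) in the multivariate case. Writing these estimators in power sums has always been laborious; see Stuart and Ord (1987). Speed (1983, 1986), building on Doubilet (1972), expressed their coefficients through the Möbius function of the lattice of set partitions.

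Di Nardo, Guarino and Senato (2008) derived umbral formulae covering all these estimators, which involve sums over set partitions. Their Theorem 7.3 gives a much faster formula, based on exponential polynomials and restricted to single *k*-statistics. Di Nardo, Guarino and Senato (2009) extended that method to polykays and to several variables, and Di Nardo and Guarino (2022) describe its implementation. These procedures expand a polynomial for each term of the result. If the result has $N$ terms, they need at least order $rN$ operations for the $r$th *k*-statistic, and at least $N^{\sqrt2-o(1)}$ for some polykays (see Section 7). Their cost on numerical data is also superpolynomial in $r$, a difficulty stressed by Smith (2020).

Two other lines of work are relevant. Björklund *et al.* (2015) and Kaski, Kohonen and Westerbäck (2016) gave fast Möbius transforms on lattices. These apply to set partitions, but set partitions far outnumber the terms of a polykay with repeated variables. Curticapean, Limaye and Srinivasan (2022) found VNP-complete monomial symmetric polynomials, and Bläser *et al.* (2026) showed that polynomially many distinct parts suffice for this.

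In this paper, we prove three results.

1. One algorithm generates every multivariate polykay with $O(N\log^2N\log\log N)$ operations. The constant is absolute, and there is no restriction on the dimension, the order or the number of factors (Theorem 3.2).
2. The optimal bound $O(N)$ holds for *k*-statistics in any dimension, and for polykays of bounded dimension and Durfee size (Theorem 5.1 and Corollary 5.1). The normalized coefficients of a single *k*-statistic require $(1+o(1))N$ operations, and the constant 1 is sharp.
3. Polykays of bounded dimension and Durfee size can be evaluated in polynomial time (Corollary 4.1). For univariate polykays, polynomial growth of the Durfee size makes evaluation NP-hard (Theorem 6.1).

We do not know whether $O(N)$ operations suffice for all polykays.

Section 2 fixes notation and collects some counting estimates. Section 3 gives the general algorithm. In Section 4, we obtain a formula with exponential polynomials for all multivariate polykays. Section 5 turns the algebraic relations among these polynomials into a linear algorithm. Section 6 deals with hardness, and a comparison with earlier procedures ends the paper.

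## 2. Background to polykays

Let $x_1,\ldots,x_n$ be a sample from a $d$-variate distribution. For a non-zero multi-index $v\in\mathbb N^d$, of *order* $|v|$, denote the moment by $a_v$, the cumulant by $\kappa_v$ and the power sum by $s_v=\sum_i x_i^v$. The unit vectors are $e_1,\ldots,e_d$.

A *partition* $\Lambda\vdash t$ is a multiset of non-zero multi-indices, its *blocks*, with sum $t$. This is a subdivision in the sense of Di Nardo *et al.* (2008). We write $\ell(\Lambda)$ for the number of blocks, $\delta(\Lambda)$ for the number of distinct blocks and $\operatorname{aut}(\Lambda)$ for the product of the factorials of the multiplicities. Symbols such as $a_\Lambda,\kappa_\Lambda,s_\Lambda$ denote products over the blocks.

Let $N(t)$ be the number of partitions of $t$, with $N(0)=1$ and $N(t)=0$ if an entry of $t$ is negative. Throughout,
$$r=|t|\le n,\qquad N=N(t).$$

For $\Lambda=\{v_1,\ldots,v_\ell\}$, the augmented symmetric polynomial is
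$$\tilde m_\Lambda=\sum_{i_1,\ldots,i_\ell\ \mathrm{distinct}}x_{i_1}^{v_1}\cdots x_{i_\ell}^{v_\ell}.$$
Its expectation is $(n)_\ell\,a_\Lambda$, where $(n)_\ell=n(n-1)\cdots(n-\ell+1)$. For $\Gamma\vdash t$, the *polykay* $k_\Gamma$ is obtained by expanding $\kappa_\Gamma$ in moments and replacing each $a_\Lambda$ by $\tilde m_\Lambda/(n)_{\ell(\Lambda)}$. It is a *k*-statistic when $\Gamma$ has one block.

The *Durfee size* of $\Gamma$ is the least $h$ such that at most $h$ blocks have order greater than $h$. For an integer partition, this is the side of the Durfee square.

Take a set of $r$ elements, $t_i$ of which carry the label $i$. Counting the labels in each block assigns a *type* $\Lambda\vdash t$ to each partition of this set. The number of set partitions of type $\Lambda$ is
$$d_\Lambda=\frac{t!}{\operatorname{aut}(\Lambda)\prod_{v\in\Lambda}v!}.$$
Let $T$ be the $N\times N$ matrix defined by $\tilde m_\Lambda=\sum_\Theta T_{\Theta\Lambda}s_\Theta$. Let $W$ be the diagonal matrix with entries $d_\Lambda/(n)_{\ell(\Lambda)}$. The following is the formula of Speed (1986), collected by types.

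**Proposition 2.1.** *For $\Gamma\vdash t$, we have*
$$k_\Gamma=\frac1{d_\Gamma}\sum_{\Theta\vdash t}(TWT^{\top})_{\Theta\Gamma}\,s_\Theta,\tag{2.1}$$
*and all $N$ coefficients are non-zero.*

**Proof.** Let $\mu$ be the Möbius function of the lattice of set partitions. We use the classical identities
$$\tilde m_\pi=\sum_{\sigma\ge\pi}\mu(\pi,\sigma)s_\sigma,\qquad \kappa_\sigma=\sum_{\pi\le\sigma}\mu(\pi,\sigma)a_\pi,\tag{2.2}$$
where a set partition in a subscript stands for its type. Summing $\mu(\pi,\sigma)$ in two ways over the pairs $\pi\le\sigma$ of types $\Lambda$ and $\Gamma$ shows that the coefficient of $a_\Lambda$ in $\kappa_\Gamma$ is $d_\Lambda T_{\Gamma\Lambda}/d_\Gamma$. This gives (2.1).

A non-zero entry $T_{\Theta\Lambda}$ has sign $(-1)^{\ell(\Theta)+\ell(\Lambda)}$, so there is no cancellation in $\sum_\Lambda T_{\Theta\Lambda}W_{\Lambda\Lambda}T_{\Gamma\Lambda}$. The partition into unit vectors always contributes a non-zero term. □

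To *generate* $k_\Gamma$ means to compute these $N$ coefficients, given $n$. We count arithmetic operations on rational numbers, and do not count the handling of indices. By Proposition 2.1, every algorithm has $N$ non-zero numbers to output.

**Lemma 2.1.** *Let $r\ge2$. Then:*

(i) *$N\ge N(r)$, and hence $r=O(\log^2N)$;*

(ii) *$\delta(\Lambda)\le1+\log_2N$ for every $\Lambda\vdash t$;*

(iii) *$\sum_{\Lambda\vdash t}\ell(\Lambda)\le(1+\log r)\sum_{\Lambda\vdash t}\delta(\Lambda)$;*

(iv) *all the numbers $d_\Lambda$ can be computed with $O(N)$ operations.*

**Proof.** (i) Every partition of the integer $r$ occurs as the list of orders of some $\Lambda\vdash t$. Moreover, $N(r)=e^{\pi\sqrt{2r/3}}(4\sqrt3\,r)^{-1}(1+O(r^{-1/2}))$ (Hardy and Ramanujan (1918)).

(ii) Choose a block of maximal order and any subset of the other $\delta(\Lambda)-1$ distinct blocks. Merge one copy of each into the chosen block. Different subsets give different partitions.

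(iii) We have
$$\sum_\Lambda\ell(\Lambda)=\sum_{j=1}^r\sum_{v\ne0}N(t-jv),\qquad\sum_\Lambda\delta(\Lambda)=\sum_{u\ne0}N(t-u).$$
Fix $j$, and let $e(v)$ be the unit vector of the first non-zero coordinate of $v$. The vectors $u=jv-ie(v)$, with $v\neq0$ and $0\le i<j$, are non-zero and distinct, since $v=\lceil u/j\rceil$. Appending a block shows that $N(t-jv)\le N(t-u)$. Hence $j\sum_vN(t-jv)\le\sum_uN(t-u)$. Divide by $j$ and sum.

(iv) The map $v\mapsto\{v,t-v\}$ shows that there are at most $2N$ multi-indices $v\le t$. Their factorials can thus be tabulated with $O(N)$ operations.

Order multi-indices by their order, breaking ties lexicographically. Let $\Lambda'$ be obtained by merging the two largest blocks $v_1\ge v_2$ of $\Lambda$, and let $\rho$ be the multiplicity of $v_2$ in $\Lambda$. Then $d_\Lambda/d_{\Lambda'}$ equals $(v_1+v_2)!/(v_1!v_2!)$ divided by $\rho$ if $v_1\ne v_2$, and by $\rho(\rho-1)$ otherwise. □

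## 3. A single algorithm for all polykays

We apply $T$ and $T^\top$ without forming either matrix. List the blocks of $\Lambda$ as $v_1\ge\cdots\ge v_\ell$, in the order just defined. For $i<k\le\ell$, let $\Lambda^{ik}$ be the partition obtained by merging $v_i$ and $v_k$. Denote the basis vectors of $\mathbb Q^N$ by $[\Lambda]$ and set
$$M_k[\Lambda]=\sum_{i<k}[\Lambda^{ik}]\quad\text{if }k\le\ell(\Lambda),\qquad M_k[\Lambda]=0\quad\text{otherwise}.$$

**Theorem 3.1 (Sparse factorization).** *We have*
$$T=(I-M_2)(I-M_3)\cdots(I-M_r).\tag{3.1}$$

**Proof.** Set
$$B_k(\Lambda)=\tilde m_{\{v_1,\ldots,v_k\}}\,s_{v_{k+1}}\cdots s_{v_\ell}$$
for $k\le\ell$, and $B_k(\Lambda)=\tilde m_\Lambda$ for $k>\ell$. Then $B_1(\Lambda)=s_\Lambda$ and $B_r(\Lambda)=\tilde m_\Lambda$.

Let $2\le k\le\ell$. The summation index in $s_{v_k}$ either differs from the $k-1$ indices of the augmented polynomial or equals exactly one of them. Thus
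$$\tilde m_{\{v_1,\ldots,v_{k-1}\}}s_{v_k}=\tilde m_{\{v_1,\ldots,v_k\}}+\sum_{i<k}\tilde m_{\{v_1,\ldots,v_i+v_k,\ldots,v_{k-1}\}}.\tag{3.2}$$
Since $v_i+v_k>v_i$, the blocks in the $i$th summand are precisely the $k-1$ largest blocks of $\Lambda^{ik}$. Multiplying (3.2) by $s_{v_{k+1}}\cdots s_{v_\ell}$ therefore gives
$$B_k(\Lambda)=B_{k-1}(\Lambda)-\sum_{i<k}B_{k-1}(\Lambda^{ik}).$$
Extending $B_k$ linearly, we obtain $B_k=B_{k-1}(I-M_k)$. This also holds on partitions with fewer than $k$ blocks, and (3.1) follows. □

Identity (3.2) is classical, and Merca (2015) uses it to expand one augmented polynomial recursively. The point here is that, with the blocks sorted, every intermediate stage is indexed by the same $N$ partitions. For $t=(1,\ldots,1)$, a factorization of this kind follows from Björklund *et al.* (2015).

**Theorem 3.2 (Multivariate polykays).** *The following algorithm generates $k_\Gamma$ for every $\Gamma\vdash t$.*

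1. *Set $f=[\Gamma]$.*
2. *For $k=2,\ldots,r$, replace $f$ by $f-M_k^\top f$.*
3. *Replace $f$ by $Wf/d_\Gamma$.*
4. *For $k=r,\ldots,2$, replace $f$ by $f-M_kf$.*

*It uses $O(N\log^2N\log\log N)$ operations, with an absolute implied constant.*

**Proof.** Correctness follows from (2.1) and (3.1).

Steps 2 and 4 can be done in place, visiting partitions by decreasing and increasing number of blocks, respectively. Each non-zero entry of $M_k$ then costs at most two operations per step. Since $\Lambda^{ik}$ depends on $i$ only through $v_i$, the column $\Lambda$ of $M_k$ has at most $\delta(\Lambda)$ non-zero entries. By Lemma 2.1, the total number of such entries is at most
$$\sum_\Lambda\ell(\Lambda)\delta(\Lambda)\le N(1+\log_2N)^2(1+\log r),$$
and $\log r=O(\log\log N)$. Step 3 costs $O(N)$ by Lemma 2.1(iv). □

*Remark 3.1.* All the numbers involved have $O(r\log n)$ bits, and each index can be located in time polynomial in $r$. The bit complexity is therefore $N(\log N\log n)^{O(1)}$. To keep $n$ symbolic, store each entry in the basis $1/(n)_1,\ldots,1/(n)_r$, at the cost of a factor $r$.

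***Example 3.1.*** Table 1 shows the computation of $k_{2,2}$, with $A=1/(n)_2$, $B=1/(n)_3$ and $C=1/(n)_4$. The last row agrees with Example 4.2 of Di Nardo *et al.* (2008).

**Table 1.** The algorithm of Theorem 3.2 for $\Gamma=(2,2)$

| Stage | $(4)$ | $(3,1)$ | $(2,2)$ | $(2,1,1)$ | $(1^4)$ |
|---|---|---|---|---|---|
| Step 1 | 0 | 0 | 1 | 0 | 0 |
| Step 2 | 0 | 0 | 1 | $-1$ | 3 |
| Step 3 | 0 | 0 | $A$ | $-2B$ | $C$ |
| Step 4, $k=4$ | 0 | 0 | $A$ | $-2B-3C$ | $C$ |
| Step 4, $k=3$ | 0 | $2B+3C$ | $A+2B+3C$ | $-2B-5C$ | $C$ |
| Step 4, $k=2$ | $-A-4B-6C$ | $4B+8C$ | $A+2B+3C$ | $-2B-6C$ | $C$ |

## 4. Polykays via exponential polynomials

We now put the compound Poisson device of Di Nardo *et al.* (2008, 2009) into a form in which the number of indeterminates depends only on the dimension and the Durfee size.

Write $\Gamma=\{w_1,\ldots,w_g\}\cup\Gamma'$, where all blocks of $\Gamma'$ have order at most $h$. Expand $\kappa_{\Gamma'}=\sum_\Lambda q_\Lambda a_\Lambda$; only moments of order at most $h$ occur. Introduce indeterminates $y_b$ and $z_b=(z_{b1},\ldots,z_{bd})$ for $1\le b\le g$, and $u_v$ for $0<|v|\le h$. Their number is
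$$V=g(d+1)+\binom{h+d}{d}-1.$$
Define $F$ and the polynomials $P_v$ by
$$F(x)=\sum_{0<|v|\le h}u_vx^v+\sum_{b=1}^gy_b(e^{z_b\cdot x}-1),\qquad \log(1+F(x))=\sum_{v\ne0}P_v\frac{x^v}{v!}.$$
Give multidegree $0$ to $y_b$, multidegree $e_i$ to $z_{bi}$ and multidegree $v$ to $u_v$. Then $P_v$ is homogeneous of multidegree $v$ and has degree at most $|v|$ in each indeterminate.

The *evaluation* $E$ is the linear functional given by
$$E\Big[u_\Lambda\prod_by_b^{j_b}z_b^{w_b}\Big]=\frac{q_\Lambda\operatorname{aut}(\Lambda)}{(n)_{j_1+\cdots+j_g+\ell(\Lambda)}}\prod_bw_b!\,(-1)^{j_b-1}(j_b-1)!$$
for $1\le j_b\le|w_b|$ and $\Lambda\vdash t-\sum_bw_b$, and by zero on all other monomials.

**Theorem 4.1 (Exponential formula).** *We have*
$$k_\Gamma=E\Big[\prod_{i=1}^n(1+F(x_i))\Big]=\sum_{\Theta\vdash t}d_\Theta\,c(\Theta)\,s_\Theta,\qquad c(\Theta)=\frac{E[P_\Theta]}{t!}.\tag{4.1}$$

**Proof.** Put $m=\sum_bj_b+\ell(\Lambda)$. The coefficient of $u_\Lambda\prod_by_b^{j_b}$ in the product is a sum over $m$-tuples of distinct observations, divided by $\operatorname{aut}(\Lambda)\prod_bj_b!$. Its coefficients in the $z_b$ are linear combinations of augmented polynomials with $m$ blocks.

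Replace each $\tilde m_\Theta$ by $(n)_{\ell(\Theta)}a_\Theta$. The coefficient becomes
$$\frac{(n)_m\,a_\Lambda}{\operatorname{aut}(\Lambda)}\prod_b\frac{(\mathcal M(z_b)-1)^{j_b}}{j_b!},$$
where $\mathcal M$ is the formal moment generating function. Applying $E$, the sum over $j_b$ produces $w_b![z_b^{w_b}]\log\mathcal M(z_b)=\kappa_{w_b}$, and the sum over $\Lambda$ produces $\kappa_{\Gamma'}$. The first equality now follows from the definition of $k_\Gamma$.

For the second, note that
$$\prod_i(1+F(x_i))=\exp\Big(\sum_v\frac{P_vs_v}{v!}\Big)=\sum_\Theta\frac{P_\Theta s_\Theta}{\operatorname{aut}(\Theta)\prod_{v\in\Theta}v!},$$
and that $E$ vanishes outside multidegree $t$. □

***Example 4.1 (k-statistics).*** Take $g=1$ and $h=0$. Then $P_v=z^vp_{|v|}(y)$, where
$$p_j(y)=\sum_{i=1}^j(-1)^{i-1}(i-1)!\,S(j,i)\,y^i$$
and $S(j,i)$ are the Stirling numbers of the second kind. If $\lambda\vdash r$ lists the orders of the blocks of $\Theta$, then
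$$c(\Theta)=c(\lambda)=E_0[p_\lambda],\qquad E_0[y^j]=\frac{(-1)^{j-1}(j-1)!}{(n)_j},\quad E_0[1]=0.\tag{4.2}$$
For $d=1$, this is Theorem 7.3 of Di Nardo *et al.* (2008).

**Corollary 4.1.** *Fix $d,g,h$, and suppose that $\Gamma$ has at most $g$ blocks of order greater than $h$. Then any one coefficient $c(\Theta)$ can be computed with $r^{O(1)}$ operations, and the value of $k_\Gamma$ on a sample with $nr^{O(1)}$ operations. For $d=1$, the values of all the k-statistics $k_1,\ldots,k_r$ can be computed with $O(nr)+r^{2+o(1)}$ operations.*

**Proof.** The functional $E$ vanishes on monomials of degree greater than $r$ in some indeterminate. We may therefore work in a quotient ring of dimension $(r+1)^V$. The $q_\Lambda$ are found by multiplying at most $r$ polynomials in the $u_v$. The $P_v$, for $v\le t$, are found with $r^{O(d)}$ ring operations. Then $P_\Theta$ is a product of at most $r$ factors, and the product in (4.1) has $n$ factors.

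For the last claim, compute $s_1,\ldots,s_r$ and use
$$k_i=i!\,E_0\Big[[z^i]\exp\sum_{j\le r}p_j(y)s_j\frac{z^j}{j!}\Big].$$
The argument of $E_0$ has degree at most $r$ in $y$. On such polynomials, $E_0$ is a linear combination of the values at $y=0,\ldots,r$, whose weights cost $O(r^2)$ by Lagrange interpolation. At each node we take the logarithm of $1+y(e^z-1)$ and then one exponential, both modulo $z^{r+1}$. Each costs $r^{1+o(1)}$ operations with fast multiplication (Brent (1976)). □

For rational data, the numbers involved have polynomially many bits, so these algorithms run in polynomial time.

## 5. A linear algorithm

The polynomials $P_v$ involve only $V$ indeterminates, so they satisfy algebraic relations. Each relation gives a recurrence of bounded length among the $c(\Theta)$. We show that such recurrences determine almost all the coefficients.

Permute the coordinates so that $t_1\ge r/d$, and fix an integer $J\geq3$. Call the blocks $e_1,2e_1,\ldots,Je_1$ *small*. A *tail* with *gap* $w$ is a partition of $t-we_1$ without small blocks, where $0\le w\le t_1$. Every $\Theta\vdash t$ consists, in a unique way, of a tail and of small blocks filling its gap.

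**Lemma 5.1.** *For fixed $d$ and $J$, the number of tails is $O(Nr^{\,d+1-(J-1)/(d+1)})$.*

**Proof.** Set $w_0=r^{1/(d+1)}/(2d(2^d+1))$. A gap $w$ can be filled in at least $w^{J-1}/(J!(J-1)!)$ ways. Hence there are $O(N/w_0^{J-1})$ tails with gap at least $w_0$.

Now take a tail with gap less than $w_0$. The first coordinates of its blocks sum to at least $r/(2d)$. With $\rho=r^{1/(d+1)}$, it has at most $(\rho+1)^d$ distinct blocks of order at most $\rho$, and at most $r/\rho$ other blocks. So it has at most $(2^d+1)r^{d/(d+1)}$ distinct blocks. Some block $v$, with first coordinate $v^{(1)}$ and multiplicity $m$, therefore satisfies $mv^{(1)}\ge w_0$.

Delete all copies of $v$, and insert the single block $m(v-v^{(1)}e_1)$ if it is non-zero. The result is a tail with gap at least $w_0$. Together with $(v,m)$, it determines the original tail, and there are at most $r(r+1)^d$ pairs $(v,m)$. □

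**Theorem 5.1 (Bounded Durfee size).** *Fix $d,g,h$. Every $d$-variate polykay with at most $g$ blocks of order greater than $h$ can be generated with $O(N)$ operations.*

**Proof.** We may assume that there are exactly $g$ such blocks. Let $\mathcal I$ be the kernel of the homomorphism from $\mathbb Q[\xi_1,\ldots,\xi_J]$ that sends $\xi_j$ to $P_{je_1}$. It is homogeneous when $\xi_j$ has weight $j$. Fix a homogeneous Gröbner basis of $\mathcal I$ for the lexicographic order with $\xi_1>\cdots>\xi_J$. This basis depends only on $d,g,h,J$.

Call a monomial *standard* if it is divisible by no leading monomial of the basis. Standard monomials are linearly independent modulo $\mathcal I$. Those of weight $w\le r$ are mapped to polynomials of degree at most $r$ in each of $V$ indeterminates, so there are at most $(r+1)^V$ of them.

Fix a tail $\nu$ with gap $w$. Identify each filling $\alpha$ of the gap with a monomial $\xi^\alpha$ of weight $w$, and compute the numbers $c(\alpha\cup\nu)$ in increasing lexicographic order.

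- If $\xi^\alpha$ is standard, use Corollary 4.1.
- Otherwise, one reduction step writes $\xi^\alpha$, modulo $\mathcal I$, as a combination of a bounded number of smaller monomials of weight $w$. Substitute $\xi_j=P_{je_1}$, multiply by $P_\nu$ and apply $E$. This gives $c(\alpha\cup\nu)$ from earlier values with $O(1)$ operations.

The standard monomials cost $O(r^K)$ per tail, where $K$ depends on $d,g,h$ but *not* on $J$. By Lemma 5.1, we can choose $J$ so that their total cost is $O(N/r)$. The remaining monomials cost $O(N)$ in all, and so does multiplication by the $d_\Theta$. □

For *k*-statistics, the restriction on the dimension can be removed and the leading constant can be found.

**Corollary 5.1 (*k*-statistics).** *The $N(r)$ normalized coefficients $c(\lambda)$ in (4.2) can be computed with*
$$N(r)\big(1+O(r^{-1/2})\big)$$
*operations. No straight-line program with input $n$ and rational constants computes them with fewer than $N(r)$. Every multivariate k-statistic can be generated with $O(N)$ operations, with an absolute implied constant.*

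**Proof.** Since $p_1=y$, $p_2=y-y^2$ and $p_3=y-3y^2+2y^3$, we have $p_1^2p_2=p_2^2-p_1p_3$. Hence, for every $\eta\vdash r-4$,
$$c\big((2,1,1)\cup\eta\big)=c\big((2,2)\cup\eta\big)-c\big((3,1)\cup\eta\big).\tag{5.1}$$
Both terms on the right precede the left one in the order used for Theorem 5.1. So $N(r-4)$ coefficients cost one subtraction each. There are $N(r)-N(r-4)=O(N(r)/\sqrt r)$ others, by the Hardy–Ramanujan formula. They cost $O(1)$ each, apart from the total of $O(N(r)/r)$ for the standard monomials.

For the lower bound, note that the $c(\lambda)$ are non-zero rational functions of $n$ vanishing at infinity. It suffices to show that they are distinct. The functions $1/(n)_j$ are linearly independent, so $c(\lambda)$ determines $p_\lambda$.

Now $p_{j+1}=y(1-y)p_j'$. By Rolle's theorem, $p_j$ has $j$ simple roots in $[0,1]$, and for $j\ge2$ its least positive root strictly decreases with $j$. Thus $p_\lambda$ determines the largest part of $\lambda$ and, by induction, all of $\lambda$.

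The last claim follows from (4.2) and Lemma 2.1(i) and (iv). □

***Example 5.1.*** For $r=4$, we have $(n)_4\,c(2,2)=n-n^2$ and $(n)_4\,c(3,1)=-n-n^2$. Recurrence (5.1) gives $(n)_4\,c(2,1,1)=2n$. Since $d_{(2,1,1)}=6$, the coefficient of $s_2s_1^2$ in $k_4$ is $12n/(n)_4$.

## 6. Hardness of evaluation

In this section $d=1$, and time is measured in bit operations. We show that the restriction on the Durfee size in Corollary 4.1 cannot be dropped.

Call the parts $\lambda_1\ge\cdots\ge\lambda_q$ of $\lambda\vdash r$ *rows*, and the observations *points*. For a set $S$ of points, let $x_S$ be their sum and put
$$f_L(S)=(|S|-1)!\sum_{\varphi}\prod_{i=1}^Lx_{\varphi(i)},$$
where $\varphi$ runs over the surjections from $\{1,\ldots,L\}$ onto $S$. By (2.2),
$$k_\lambda=\sum_{\ell=q}^r\frac{(-1)^{\ell-q}}{(n)_\ell}U_{\lambda,\ell},\qquad U_{\lambda,\ell}=\sum_{S_1,\ldots,S_q}\prod_{b=1}^qf_{\lambda_b}(S_b).\tag{6.1}$$
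Here the $S_b$ are disjoint non-empty sets of points with total size $\ell$. In particular, $U_{\lambda,q}=\tilde m_\lambda$.

**Lemma 6.1.** *Let $\lambda'$ be obtained by deleting the $p$ largest parts of $\lambda$. Given an oracle for $k_\lambda$, every $U_{\lambda',\ell}$ can be evaluated on any rational list in time polynomial in $r$ and the size of the list.*

**Proof.** Appending zeros to the list changes $n$ but not $U_{\lambda,\ell}$. The polynomials $(n)_r/(n)_\ell$ have distinct degrees less than $r$. So $r$ admissible values of $n$ determine all the $U_{\lambda,\ell}$.

Next append $p$ points equal to $X$. Then $U_{\lambda,\ell+p}$ has degree at most $\lambda_1+\cdots+\lambda_p$ in $X$. A term has this degree only if the new points stand alone in $p$ rows of the largest lengths. The corresponding coefficient is $p!\binom{\rho}{\rho'}U_{\lambda',\ell}$, where $\lambda_p$ occurs $\rho$ times in $\lambda$ and $\rho'$ of these occurrences are deleted. It is found by interpolation. □

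The next lemma is a version, for rational inputs, of a theorem of Bläser and Jindal (2019), and we follow their method.

**Lemma 6.2.** *Let $f$ be a rational polynomial of weight at most $r$ in $s_1,\ldots,s_r$, where $s_j$ has weight $j$. Given an oracle for $x\mapsto f(s_1(x),\ldots,s_r(x))$ on $\mathbb Q^r$, we can evaluate $f$ at any rational point in polynomial time.*

**Proof.** Let $\phi_0=(X-1)\cdots(X-r)$. Let $\phi_1$ be the monic polynomial of degree $r$ whose roots have the prescribed power sums. The roots of $(1-\varepsilon)\phi_0+\varepsilon\phi_1$ are power series $x_i(\varepsilon)\in\mathbb Q[[\varepsilon]]$. Since the roots of $\phi_0$ are simple, Newton's iteration gives them modulo $\varepsilon^{r+1}$ in polynomial time.

By Newton's identities, $f(s(x(\varepsilon)))$ is a polynomial in $\varepsilon$ of degree at most $r$, and its value at 1 is the required one. Modulo $\varepsilon^{r+1}$, it agrees with the polynomial obtained from the truncated roots. The latter has degree at most $r^2$ and can be interpolated using the oracle. □

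**Theorem 6.1 (Large Durfee size).** *Let $\lambda^{(j)}$ be an integer partition of Durfee size at least $j$, which can be written in unary in time polynomial in $j$. Then computing $k_{\lambda^{(j)}}$, given $j$ and a rational sample of size $n\ge|\lambda^{(j)}|$, is NP-hard under polynomial-time Turing reductions.*

**Proof.** We use two known hard problems. Counting the perfect matchings of a graph is #P-hard (Valiant (1979)). The problem 3-PARTITION is NP-complete even in unary (Garey and Johnson (1979)). Its input consists of integers $\beta_1,\ldots,\beta_{3g}\in(B/4,B/2)$ with sum $gB$, and the question is whether they can be split into $g$ triples with sum $B$.

An instance of an NP problem reduces to either of these. Let $Q$ be a sufficiently large integer, polynomial in the size of the instance, that bounds $g$, $B$ and the number of vertices of the graphs concerned. Take $j=Q^{18}$ and $\lambda=\lambda^{(j)}\vdash r$, so that $\log r=O(\log Q)$. We solve one problem or the other, according to the shape of $\lambda$.

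*Case 1: $\lambda$ has more than $Q^4$ distinct parts.* This case adapts the argument of Bläser *et al.* (2026). The use of Sidon sets and of roots of matching polynomials is taken from that paper and from Curticapean *et al.* (2022).

Let $G$ be a graph on $m\le Q$ vertices, with $m$ even. Since $O(\log r)$ intervals of the form $(A,3A/2]$ cover $[1,r]$, one of them contains at least $Q^3$ distinct parts. Select values $v_1,\ldots,v_m$ among these so that the sums $v_i+v_k$, $i\le k$, are distinct. This can be done greedily, since fewer than $Q^3$ values are excluded at each step. Let $\rho_i$ be the multiplicity of $v_i$.

Delete all parts greater than $3A/2$, obtaining $\lambda'$. By Lemmas 6.1 and 6.2, we can evaluate $\tilde m_{\lambda'}$ at arbitrary rational values of the power sums. Set
$$s_{v_i}=\xi_i,\qquad s_{2v_i}=1,\qquad s_{v_i+v_k}=-\tau\quad\text{for each edge }ik\text{ of }G.$$
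Set $s_w=\theta^{\,r+1-w}$ for each unselected value $w$ occurring in $\lambda'$, and set all other power sums to zero.

Expand $\tilde m_{\lambda'}$ as a sum over set partitions of its rows, as in (2.2). Two selected rows have sum greater than $2A$, so a block with an unselected value as its sum contains an unselected row. Hence the degree in $\theta$ is at most $\sum(r+1-\lambda'_b)$, the sum being over the unselected rows. Equality holds exactly when each of these rows forms a block by itself.

Extract this coefficient by interpolation. Blocks of three or more selected rows have sum greater than $3A$ and contribute zero. What remains is a sum over matchings of the selected rows, namely
$$\exp\Big(\tau\sum_{ik\in G}\partial_{\xi_i}\partial_{\xi_k}\Big)\prod_iH_{\rho_i}(\xi_i),$$
where $H_\rho=e^{-\partial^2/2}\xi^\rho$ is the Hermite polynomial.

If each $\xi_i$ is a root of $H_{\rho_i}$, only terms that differentiate every factor survive. The coefficient of $\tau^{m/2}$ is then $\prod_iH'_{\rho_i}(\xi_i)$ times the number of perfect matchings of $G$.

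At a root, $\rho!/H_\rho'(\xi)^2$ is a Gauss quadrature weight for the standard normal law, so $|H'_\rho(\xi)|\ge1$. The roots are real and at most $2\sqrt r$ in absolute value. The coefficient of $\tau^{m/2}$ has degree at most $r$ in the $\xi_i$, and its coefficients have absolute sum at most $r!$. Rational approximations of the roots with polynomially many bits therefore determine the number of perfect matchings.

*Case 2: $\lambda$ has at most $D=Q^4$ distinct parts.* Among the $j$ largest parts, some value $L\ge Q^{18}$ occurs at least $g$ times. Delete the parts greater than $L$, and denote the result again by $\lambda=(\lambda_1,\ldots,\lambda_q)$. Call its first $g$ rows *active* and the others *passive*.

Take $3g$ *special* points $L\beta_i/B$, and one *passive* point of value $\lambda_b$ for each passive row. By Lemma 6.1, we can compute
$$U=U_{\lambda,q+2g}(\text{all points}),\qquad U_0=L^{gL}\,\tilde m_{(\lambda_{g+1},\ldots,\lambda_q)}(\text{passive points}).$$
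The sum $U$ runs over the assignments of all the points to rows that leave no row empty, and its terms are non-negative. We claim that $U\ge U_0$ if and only if the instance of 3-PARTITION has a solution.

If it has one, put its triples in the active rows. Each triple $S$ satisfies $f_L(S)\ge2(L^L-3(3L/4)^L)\ge L^L$. Summing over the placements of the passive points in the passive rows gives $U\ge U_0$.

Suppose that it has none. Give a row $b$ holding the set $S$ the *weight*
$$\omega_b=(x_S/\lambda_b)^{\lambda_b}e^{\lambda_b-x_S}\le1.$$
Since $-\log\omega_b=\int_{\lambda_b}^{x_S}(1-\lambda_b/s)\,ds$ and $\lambda_b\le L$, we have
$$|x_S-\lambda_b|\ge\eta\ \Longrightarrow\ \omega_b\le e^{-\eta^2/(4L)}\qquad(0<\eta\le L).\tag{6.2}$$
Put $\Omega=\prod_b\lambda_b^{\lambda_b}$. The points have sum $\sum_b\lambda_b$, so each term of $U$ is at most $(2g)!\,\Omega\prod_b\omega_b$. Likewise $U_0=\Omega Z$, where $Z$ is the total weight of the bijections from passive points to passive rows.

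We split each assignment into a small core and a bijection. Call a passive row *plain* if it holds one passive point and nothing else. At most $g+3g+2g=6g$ rows are not plain, and they hold at most $8g$ points.

For each plain row, draw an arc from the value of its point to its length. This gives a directed multigraph on at most $D$ vertices. At each vertex, the indegree exceeds the outdegree by at most the number of passive points of that value lying in non-plain rows. Remove directed cycles, including loops, until none is left. The remaining arcs form at most $8g$ paths, each with fewer than $D$ arcs.

The *core* consists of the rows that were not removed, together with their points. It has at most $8gD$ rows and $10gD$ points, and it contains all active rows and all special points. For each value, it contains equally many passive points and passive rows, since the removed cycles do.

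We next show that, over the rows of the core,
$$\sum_b|x_{S_b}-\lambda_b|\ge L/B.\tag{6.3}$$
Pair each passive row of the core with a passive core point of equal value, and treat these rows in turn. If the paired point lies in another row, exchange it with the entire contents of the current row. If it already lies in the current row, move its companions to an active row. Either move transfers the deviation $x_{S_b}-\lambda_b$ to another row, so the left side of (6.3) does not increase.

At the end, the active rows hold exactly the special points. Their deviations are multiples of $L/B$, and are not all zero because there is no solution. This proves (6.3).

Some row of the core thus deviates by at least $L/(8gDB)$. By (6.2), the core has weight at most $e^{-Q^6/256}$.

Outside the core, the assignment is a bijection between the remaining passive points and passive rows. It extends to a bijection counted by $Z$ on adding the pairs used above, which have weight 1. So all completions of a given core have total weight at most $Z$. There are at most $(r^2+1)^{10gD}$ cores, whence
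$$\frac U{U_0}\le(2g)!\,(r^2+1)^{10gD}e^{-Q^6/256}\le\exp\big(O(Q^5\log Q)-Q^6/256\big)<1.$$
This proves the claim and the theorem. □

Case 2 includes the estimators $k_{L,\ldots,L}$ of powers of a single cumulant. For these, the corresponding monomial symmetric polynomials are easy to evaluate.

*Remark 6.1.* The dimension cannot be left unbounded in Corollary 4.1 either. For $t=(1,\ldots,1)$, take $r$ observations and append zero vectors. The coefficient of $1/(n)_r$ in the *k*-statistic is $(-1)^{r-1}(r-1)!$ times the permanent of the data matrix. Interpolation in $n$ shows that evaluation is #P-hard.

## 7. Concluding remarks

Table 2 compares the bounds above with the cost of the earlier procedures. For $k_r$, the procedure of Di Nardo *et al.* (2008) expands each $p_\lambda$, which has $r-\ell(\lambda)+1$ non-zero coefficients. By Lemma 2.1, the mean of $\ell(\lambda)$ is $o(r)$.

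For polykays, the procedure described by Di Nardo and Guarino (2022) expands, for each partition, a polynomial whose monomials are indexed by the refinements of that partition. In the case of $k_{m,m}$, the partition $(m)\cup\lambda$ is refined by $\eta\cup(1^m)$ for all $\lambda,\eta\vdash m$. This already gives $N(m)^2=N(2m)^{\sqrt2+o(1)}$ monomials.

**Table 2.** Numbers of arithmetic operations

| Task | Earlier procedures | This paper |
|---|---|---|
| Generating $k_r$ | at least order $rN$ | $O(N)$ |
| Generating $k_{m,m}$ | at least $N^{\sqrt2-o(1)}$ | $O(N)$ |
| Generating an arbitrary polykay | at least $N^{\sqrt2-o(1)}$ in the worst case | $O(N\log^2N\log\log N)$ |
| Evaluating $k_r$ on a sample | at least $N=e^{\Theta(\sqrt r)}$ | $O(nr)+r^{2+o(1)}$ |

These are asymptotic counts rather than timings. The constant in Theorem 5.1 depends on a Gröbner basis and has not been estimated. The algorithm of Theorem 3.2 needs no such precomputation.

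Two questions remain. The first is whether the logarithmic factors in Theorem 3.2 can be removed for all polykays. The second concerns evaluation when the Durfee size is unbounded but grows more slowly than every power of $r$. Some such families are easy. For $\lambda=(h^h,1^{r-h^2})$, formula (4.1) can be evaluated in a ring of dimension $(h+1)^{2h}(r+1)$, which is polynomial in $r$ if $h\log h=O(\log r)$.
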